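\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{{\sf e}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Comp}{{\rm Comp}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\OptGeo}{{\rm OptGeo}}
\newcommand{\BIP}{{\rm BIP}}
\newcommand{\cd}{{\rm CD}}

\title{A short proof of the independence on $p$ of weak gradients under bounded interpolation}
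\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal $p$-weak upper gradient of a function on a metric measure space can change with $p$. Gigli and Nobili proved that this does not happen on spaces with the Bounded Interpolation Property.

We give a short proof of their theorem. It applies H\"older's inequality to difference quotients along a fixed test plan, and needs no gluing, compactness or convergence of measures on curves.

We also show, by a variant of the argument, that bounded interpolation for one exponent is enough. This extends the theorem to $\cd(K,\infty)$ spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the Sobolev calculus on a metric measure space $\Xdm$ (\cite{Cheeger}, \cite{AGS}), the size of the differential of a function $f$ is measured by its minimal $p$-weak upper gradient $|Df|_p$. The exponent determines the families of curves along which $f$ is tested, and as a result two things can go wrong for $p_1<p_2$:
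\begin{itemize}
\item[i)] $f$ can be Sobolev for both exponents, with $|Df|_{p_1}\neq|Df|_{p_2}$ (see \cite{DS});
\item[ii)] $f$ can be $p_1$-Sobolev with $f,|Df|_{p_1}\in L^{p_2}(\mm)$ and fail to be $p_2$-Sobolev (see \cite{AGS}).
\end{itemize}
Both phenomena are known to be absent in the following settings:
\begin{itemize}
\item[-] doubling spaces with a $(1,1)$-Poincar\'e inequality, by results originating in \cite{Cheeger} (see \cite[Theorem 3.3]{GN} for references);
\item[-] ${\rm RCD}(K,\infty)$ spaces, by a heat flow argument of Gigli and Han \cite{GH};
\item[-] spaces with the Bounded Interpolation Property (BIP), where bounded densities with bounded support can be joined by Wasserstein geodesics of controlled density. This is the main theorem of Gigli and Nobili \cite[Theorem 3.9]{GN}.
\end{itemize}
This note concerns the last result. Its aims are:
\begin{itemize}
\item[a)] To prove the theorem of Gigli and Nobili, with the same hypotheses and conclusion, from elementary measure theory and the basic calculus rules (Theorem \ref{thm:main}).
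\item[b)] To show that the conclusion persists, for all Sobolev exponents, if bounded interpolation is assumed for just one transport exponent (Theorem \ref{thm:one}). In particular i) and ii) do not occur on $\cd(K,\infty)$ spaces, a case left open in \cite[Section 5.2]{GN}. This part is a supplement and is not used for a).
\end{itemize}

The difficulty in a) is to extend the weak upper gradient inequality from plans of bounded speed to an arbitrary $q$-test plan $\pi$. In \cite[Lemmas 3.5--3.7]{GN}, geodesic plans are glued into a doubly indexed family of polygonal plans approximating $\pi$, and limits are extracted by tightness in the space of curves. The approximating plans are then realized on one probability space, in order to prove strong convergence of their metric speeds.

We do not approximate $\pi$. We write $f(\gamma_1)-f(\gamma_0)$ as the time integral of a difference quotient. The integral of this quotient over \emph{any} Borel set $E$ of pairs $(\gamma,t)$ depends only on two measures on $\X$, and one Wasserstein geodesic between them bounds it, in the limit, by
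\[
\|G(\gamma_t)\|_{L^p(E)}\,\big\||\dot\gamma_t|\big\|_{L^q(E)},
\]
where $G$ is the candidate gradient. It then suffices to sum over sets $E$ on which $G(\gamma_t)$ and $|\dot\gamma_t|$ are almost constant.

Several ingredients come from earlier work. Sampling on a time grid and interpolating by optimal transport goes back to Lisini \cite{Lisini}, and was combined with density bounds in \cite{GN} and \cite{NPS}. Removing the absolute value by splitting the plan, and using density bounds to pass from continuous to integrable functions, are both done in \cite{GN}. Our bound resembles the integrated characterization of Sobolev functions of Nobili, Renzi and Vitillaro \cite{NRV}, which was inspired by \cite{AD}. That characterization rests on Kuwada's lemma, and when it is applied to an interpolating plan the constant of the (BIP) stays in the estimate. We do not use it. What we add is the localization to arbitrary sets of curves and times, which replaces the whole approximation scheme.

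\section{Preliminaries}
\begin{quote}
\textbf{Standing notation.} The exponents $p,p_1,p_2$ lie in $(1,\infty)$, and $q,q_1,q_2$ are their conjugates. The space $(\X,\sfd)$ is complete and separable, and $\mm\ne0$ is a Borel measure, finite on bounded sets. Membership in $L^p_{loc}(\mm)$ means $p$-integrability on bounded sets. We write $\Lip_{bs}(\X)$ for the Lipschitz functions with bounded support, and $f^k:=(-k)\vee f\wedge k$.
\end{quote}

\subsection{Test plans and Sobolev classes}
We use the definitions of \cite{AGS}, in the form adopted in \cite{GN}. Let $\e_t(\gamma):=\gamma_t$, and let $|\dot\gamma_t|$ be the metric speed of an absolutely continuous curve $\gamma$.

\begin{definition}[Test plans]
Let $\pi$ be a Borel probability measure on $C([0,1],\X)$, concentrated on absolutely continuous curves, with $(\e_t)_\sharp\pi\le C\mm$ for some $C$ and all $t\in[0,1]$. The least such $C$ is denoted by $\Comp(\pi)$. We call $\pi$ a \emph{$q$-test plan} if $\iint_0^1|\dot\gamma_t|^q\,\d t\,\d\pi<\infty$, and an \emph{$\infty$-test plan} if it is concentrated on $L$-Lipschitz curves for some $L$.
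\end{definition}
An $\infty$-test plan is a $q$-test plan for every $q$. The normalized restriction of a test plan to a Borel set of positive measure is a test plan of the same kind.

\begin{definition}[Sobolev class]
A Borel function $f\colon\X\to\R$ is in $S^p(\X)$ if some non-negative $G\in L^p(\mm)$ satisfies
\begin{equation}\label{eq:wug}
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\le\iint_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\,\d\pi
\end{equation}
for all $q$-test plans $\pi$. The $\mm$-a.e.\ smallest such $G$ is denoted by $|Df|_p$.
\end{definition}
The following calculus rules hold $\mm$-a.e.\ on every metric measure space (see \cite{AGS}, \cite{Gigli}):
\begin{itemize}
\item[$\circ$] \emph{locality:} $|Df|_p=|Dh|_p$ on $\{f=h\}$, for $f,h\in S^p(\X)$;
\item[$\circ$] \emph{Leibniz rule:} for bounded $f,h\in S^p(\X)$, we have $fh\in S^p(\X)$ and $|D(fh)|_p\le|f||Dh|_p+|h||Df|_p$;
\item[$\circ$] $|D\eta|_p\le\Lip(\eta)\chi_{\supp(\eta)}$, for $\eta\in\Lip_{bs}(\X)$.
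\end{itemize}

\begin{definition}[Local Sobolev class]\label{def:loc}
A Borel function $f$ is in $S^p_{loc}(\X)$ if there is $G\in L^p_{loc}(\mm)$ such that, for all $k>0$ and $\eta\in\Lip_{bs}(\X)$, we have $\eta f^k\in S^p(\X)$ and $|D(\eta f^k)|_p\le G$ $\mm$-a.e.\ on $\{\eta=1\}$. One then sets $|Df|_p:=|D(\eta f^k)|_p$ on $\{\eta=1\}\cap\{|f|<k\}$.
\end{definition}
By locality one can take $G=|Df|_p$ here. Writing $\eta f^k=\eta\cdot(\tilde\eta f^k)$, with $\tilde\eta\in\Lip_{bs}(\X)$ equal to $1$ on $\supp(\eta)$, we get from the Leibniz rule that
\begin{equation}\label{eq:cut}
|D(\eta f^k)|_p\le|\eta||Df|_p+k\,\Lip(\eta)\chi_{\supp(\eta)}\qquad\mm\text{-a.e.}
\end{equation}

\subsection{Optimal transport and bounded interpolation}
Geodesics $\xi\colon[0,1]\to\X$ are minimizing and have constant speed, equal to their length $\ell(\xi):=\sfd(\xi_0,\xi_1)$. Let $\mu_0,\mu_1$ be finite measures with bounded support and equal mass. We denote by $\OptGeo_q(\mu_0,\mu_1)$ the set of measures $\sigma$ on geodesics such that $(\e_i)_\sharp\sigma=\mu_i$ for $i=0,1$ and
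\[
\int\ell^q\,\d\sigma\le\int\sfd^q\,\d\alpha\qquad\text{for every coupling $\alpha$ of $\mu_0$ and $\mu_1$}.
\]

\begin{definition}[Bounded Interpolation Property, \cite{GN}]
The space $\Xdm$ satisfies $(\BIP_q)$ if for every $D>0$ there is $C_q(D)\in[1,\infty)$ with the following property. Whenever $\mu_0,\mu_1\le M\mm$ are probability measures and $\supp(\mu_0)\cup\supp(\mu_1)$ has diameter less than $D$, some $\sigma\in\OptGeo_q(\mu_0,\mu_1)$ satisfies
\[
(\e_s)_\sharp\sigma\le C_q(D)M\mm\qquad\forall s\in[0,1].
\]
It is a \emph{BIP-space} if it satisfies $(\BIP_q)$ for every $q\in(1,\infty)$.
\end{definition}
Such a $\sigma$ is an $\infty$-test plan, because its geodesics have length at most $D$. By homogeneity the property holds, with the same constant, for finite measures $\mu_0,\mu_1$ of equal mass. In that case $\sigma$ is a multiple of an $\infty$-test plan, which makes no difference in \eqref{eq:wug}.

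\section{Independence via difference quotients}\label{sec:main}
The theorem will follow from the next proposition by a cut-off.

\begin{proposition}\label{prop:main}
Let $\Xdm$ satisfy $(\BIP_q)$, let $f\colon\X\to\R$ be Borel and let $G\in L^p(\mm)$ be non-negative. If \eqref{eq:wug} holds for all $\infty$-test plans, then it holds for all $q$-test plans.
\end{proposition}
\begin{proof}
\textsc{Reduction and notation.} Fix a $q$-test plan $\pi$. The truncations $f^k$ satisfy the hypothesis with the same $G$, so by monotone convergence we may take $f$ bounded. Both sides of \eqref{eq:wug} are countably additive in $\pi$. Splitting $\pi$ into pieces, and changing the sign of $f$ when needed, we may therefore assume that $\pi$-a.e.\ curve lies in a fixed ball $B_R(o)$ and satisfies $f(\gamma_1)\ge f(\gamma_0)$. All geodesics with endpoints in this ball lie in $B:=B_{3R}(o)$. Put $C:=C_q(3R)\,\Comp(\pi)$.

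Equip $\Omega:=C([0,1],\X)\times[0,1)$ with the probability $\Pp:=\pi\otimes\mathcal L^1$. At a point $(\gamma,t)\in\Omega$ with $t\in[\frac jn,\frac{j+1}n)$, set
\begin{gather*}
x:=\gamma_t,\qquad g:=G(\gamma_t),\qquad v:=|\dot\gamma_t|,\\
x_n:=\gamma_{j/n},\qquad y_n:=\gamma_{(j+1)/n},\qquad v_n:=n\int_{j/n}^{(j+1)/n}|\dot\gamma_s|\,\d s,\qquad\Delta_n:=n\big(f(y_n)-f(x_n)\big).
\end{gather*}
The laws of $x,x_n,y_n$ are averages of time marginals of $\pi$, hence at most $\Comp(\pi)\mm$. We have $g\in L^p(\Pp)$, $v\in L^q(\Pp)$ and
\begin{equation}\label{eq:speed}
\sfd(x_n,y_n)\le\frac{v_n}n,\qquad\sfd(x_n,x)\le\frac{v_n}n,\qquad v_n\to v\ \text{ in }L^q(\Pp).
\end{equation}
The last assertion follows by dominated convergence in $\gamma$, since averaging over the grid intervals is a contraction of $L^q(0,1)$ that converges strongly to the identity. Finally, by telescoping,
\begin{equation}\label{eq:tele}
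\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi=\int\Delta_n\,\d\Pp\qquad\text{for every }n.
\end{equation}
We must bound this number by $\int gv\,\d\Pp$.

\smallskip\noindent\textsc{Step 1.} We claim that every Borel set $E\subset\Omega$ satisfies
\begin{equation}\label{eq:key}
\varlimsup_{n\to\infty}\int_E\Delta_n\,\d\Pp\le\|g\|_{L^p(E)}\|v\|_{L^q(E)},
\end{equation}
the norms being taken with respect to $\Pp$. We may assume $\Pp(E)>0$. Let $\sigma_n$ be given by $(\BIP_q)$ for the measures $(x_n)_\sharp(\Pp|_E)$ and $(y_n)_\sharp(\Pp|_E)$. These are coupled by $(x_n,y_n)_\sharp(\Pp|_E)$, so optimality and \eqref{eq:speed} give
\begin{equation}\label{eq:cost}
n\|\ell\|_{L^q(\sigma_n)}\le\|v_n\|_{L^q(E)}.
\end{equation}
Put $\nu_n:=\int_0^1(\e_s)_\sharp\sigma_n\,\d s$ and $\nu:=x_\sharp(\Pp|_E)$. Both measures are at most $C\mm|_B$. The hypothesis applied to $\sigma_n$, H\"older's inequality and \eqref{eq:cost} yield
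\[
\int_E\Delta_n\,\d\Pp=n\int f(\xi_1)-f(\xi_0)\,\d\sigma_n\le n\iint_0^1G(\xi_s)\ell(\xi)\,\d s\,\d\sigma_n\le\|G\|_{L^p(\nu_n)}\|v_n\|_{L^q(E)}.
\]
Since $\|G\|_{L^p(\nu)}=\|g\|_{L^p(E)}$, it remains to check that $\int G^p\,\d\nu_n\to\int G^p\,\d\nu$. If $\varphi$ is bounded and Lipschitz, comparison with $\int\varphi(\xi_0)\,\d\sigma_n=\int_E\varphi(x_n)\,\d\Pp$ gives
\[
\Big|\int\varphi\,\d\nu_n-\int\varphi\,\d\nu\Big|\le\Lip(\varphi)\Big(\int\ell\,\d\sigma_n+\int_E\sfd(x_n,x)\,\d\Pp\Big)\le\frac2n\Lip(\varphi)\|v_n\|_{L^q(\Pp)}\to0.
\]
Hence $\varlimsup_n|\int G^p\,\d\nu_n-\int G^p\,\d\nu|\le2C\|G^p-\varphi\|_{L^1(\mm|_B)}$. Bounded Lipschitz functions are dense in $L^1(\mm|_B)$, so \eqref{eq:key} follows.

\smallskip\noindent\textsc{Step 2.} Given $\eps>0$, let $E_0:=\{g\vee v>1/\eps\}$. Partition $\Omega\setminus E_0$ into finitely many Borel sets $E_1,\dots,E_N$, on each of which $g$ and $v$ oscillate by at most $\eps$. For $i\ge1$ we have
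\[
\|g\|_{L^p(E_i)}\|v\|_{L^q(E_i)}\le\Pp(E_i)\,\sup_{E_i}g\,\sup_{E_i}v\le\int_{E_i}(g+\eps)(v+\eps)\,\d\Pp.
\]
Summing \eqref{eq:key} over $E_0,\dots,E_N$ and using \eqref{eq:tele}, we obtain
\[
\int|f(\gamma_1)-f(\gamma_0)|\,\d\pi\le\|g\|_{L^p(E_0)}\|v\|_{L^q(E_0)}+\int(g+\eps)(v+\eps)\,\d\Pp.
\]
As $\eps\downarrow0$, the right-hand side tends to $\int gv\,\d\Pp$.
\end{proof}

The deduction of the main result is as in \cite{GN}.

\begin{theorem}[Gigli--Nobili]\label{thm:main}
On a BIP-space $\Xdm$, the following holds for all $p_1,p_2\in(1,\infty)$. Every $f\in S^{p_1}_{loc}(\X)$ with $|Df|_{p_1}\in L^{p_2}_{loc}(\mm)$ belongs to $S^{p_2}_{loc}(\X)$, and
\[
|Df|_{p_2}=|Df|_{p_1}\qquad\mm\text{-a.e.}
\]
\end{theorem}
\begin{proof}
Let $u:=\eta f^k$, with $\eta\in\Lip_{bs}(\X)$ and $k>0$. Then $u\in S^{p_1}(\X)$, and $|Du|_{p_1}\in L^{p_2}(\mm)$ by \eqref{eq:cut}. Since $\infty$-test plans are $q_1$-test plans, Proposition \ref{prop:main} applies to $u$ with $p=p_2$ and $G=|Du|_{p_1}$. It gives $u\in S^{p_2}(\X)$ and $|Du|_{p_2}\le|Du|_{p_1}$. In particular $|Du|_{p_2}\in L^{p_1}(\mm)$, and exchanging the exponents gives the opposite inequality. Thus $|D(\eta f^k)|_{p_2}=|D(\eta f^k)|_{p_1}$ $\mm$-a.e.\ for all $\eta$ and $k$. Both conclusions now follow from Definition \ref{def:loc}, with $G=|Df|_{p_1}$.
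\end{proof}

\begin{remark}
The hypothesis of Proposition \ref{prop:main} was used only for the plans supplied by $(\BIP_q)$, so the argument also proves \cite[Proposition 3.8]{GN}. Theorem \ref{thm:main} rules out i) and ii) of the Introduction, which are the subject of conditions b) and c) in \cite[Definition 3.1]{GN}. Condition a) there, on the norm density of $W^{1,p_1}(\X)\cap W^{1,p_2}(\X)$, is not part of the statement of \cite[Theorem 3.9]{GN}, and we make no claim about it.
\end{remark}

\section{A single exponent and $\cd(K,\infty)$-spaces}

\subsection{Bounded interpolation for one exponent}
In Section \ref{sec:main}, H\"older's inequality tied the transport exponent to the Sobolev exponent. This can be avoided by interpolating separately across each level of $f$, in the spirit of Maz'ya's truncation method \cite{Mazya}, and discarding the long geodesics.

\begin{theorem}\label{thm:one}
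If $\Xdm$ satisfies $(\BIP_r)$ for some $r\in(1,\infty)$, then the conclusion of Theorem \ref{thm:main} holds for all $p_1,p_2\in(1,\infty)$.
\end{theorem}
\begin{proof}
In view of the proof of Theorem \ref{thm:main}, it suffices to show the following: if $f\in S^{\bar p}(\X)$ is bounded, $\bar p\in(1,\infty)$, and $G:=|Df|_{\bar p}\in L^p(\mm)$, then \eqref{eq:wug} holds for every $q$-test plan $\pi$. We use the reduction and notation of Proposition \ref{prop:main}, now with $C:=C_r(3R)\,\Comp(\pi)$. By \eqref{eq:tele}, it is enough to prove that $(\Delta_n-gv)^+\to0$ in $L^1(\Pp)$.

\smallskip\noindent\textsc{Step 1.} Let $\theta>1$ and $\lambda,L>0$, and let $F\subset\X$ be closed. Put
\[
A_n:=\{x\in F,\ v_n\le L\}\subset\Omega,\qquad F_n:=\{z\in B:\sfd(z,F)\le(1+\theta)L/n\}.
\]
We claim that
\begin{equation}\label{eq:level}
\int_{A_n}(\Delta_n-\theta^2\lambda L)^+\,\d\Pp\le c_\theta L\int_{F_n}(G-\lambda)^+\,\d\mm,\qquad c_\theta:=\frac{C\theta}{(1-\theta^{-1})(1-\theta^{-r})}.
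\end{equation}
Set $h:=L/n$ and $\delta:=\theta^2\lambda h$. For $a\in\R$ consider
\[
E_a:=A_n\cap\{f(x_n)\le a,\ f(y_n)\ge a+\delta\},\qquad U_a:=\{a<f<a+\delta\}\subset\X.
\]
Suppose $\Pp(E_a)>0$, and let $\sigma$ be given by $(\BIP_r)$ for $(x_n)_\sharp(\Pp|_{E_a})$ and $(y_n)_\sharp(\Pp|_{E_a})$. By optimality and \eqref{eq:speed}, $\int\ell^r\,\d\sigma\le h^r\Pp(E_a)$. By Markov's inequality, $\sigma':=\sigma|_{\{\ell\le\theta h\}}$ has mass $M\ge(1-\theta^{-r})\Pp(E_a)$. The endpoint marginals of $\sigma$ force
\[
f(\xi_0)\le a,\qquad f(\xi_1)\ge a+\delta,\qquad\sfd(\xi_0,F)\le h\qquad\text{for $\sigma$-a.e.\ }\xi.
\]
Thus $\sigma'$-a.e.\ geodesic lies in $F_n$, and $f_a:=a\vee f\wedge(a+\delta)$ increases by exactly $\delta$ between its endpoints. The truncation $f_a$ is in $S^{\bar p}(\X)$, and locality gives $|Df_a|_{\bar p}=G\chi_{U_a}\le\lambda+(G-\lambda)^+\chi_{U_a}$. Applying \eqref{eq:wug} to $f_a$ and $\sigma'$, we get
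\[
\delta M\le\theta h\Big(\lambda M+C\int_{F_n\cap U_a}(G-\lambda)^+\,\d\mm\Big).
\]
Since $\theta h\lambda=\delta/\theta$, the first term can be absorbed on the left, and so
\[
\Pp(E_a)\le\frac{c_\theta h}{\delta}\int_{F_n\cap U_a}(G-\lambda)^+\,\d\mm.
\]
This also holds if $\Pp(E_a)=0$. Now integrate over $a\in\R$. The left side becomes $\int_{A_n}(f(y_n)-f(x_n)-\delta)^+\,\d\Pp$, and the right side becomes $c_\theta h\int_{F_n}(G-\lambda)^+\,\d\mm$. Multiplying by $n$ proves \eqref{eq:level}.

\smallskip\noindent\textsc{Step 2.} We show that $(\Delta_n-gv)^+\to0$ in measure. If $F$ is a closed subset of $\{G\le\lambda\}$, the right side of \eqref{eq:level} tends to $0$, because $F_n\downarrow F\cap B$ and $G\in L^1(\mm|_B)$. The law of $x$ is inner regular, and $\Pp(v<L<v_n)\to0$ by \eqref{eq:speed}. Therefore
\[
(\Delta_n-\theta^2\lambda L)^+\to0\quad\text{in measure on }\{g\le\lambda,\ v<L\}.
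\]
Given $\eps>0$, the countably many sets $\{g\le\lambda,\ v<L,\ \theta^2\lambda L\le gv+\eps\}$ with rational $\theta>1$ and $\lambda,L>0$ cover $\Pp$-almost all of $\Omega$. Hence $\Pp(\Delta_n>gv+2\eps)\to0$.

\smallskip\noindent\textsc{Step 3.} We show that $(\Delta_n^+)$ is uniformly integrable. Fix $\Lambda>0$ and, for each integer $k\ge0$, use \eqref{eq:level} with $F=\X$, $\theta=2$, $L=2^k$ and $\lambda=\Lambda2^{k(q-1)}$. The least $k\ge0$ with $v_n\le2^k$ satisfies $2^k\le1+2v_n$. Summing over $k$ thus gives
\[
\int\big(\Delta_n-4\Lambda(1+2v_n)^q\big)^+\,\d\Pp\le c_2\int\sum_{k\ge0}2^k\big(G-\Lambda2^{k(q-1)}\big)^+\,\d\mm\le2c_2\Lambda^{1-p}\int G^p\,\d\mm,
\]
where the last inequality holds because only indices with $2^k<(G/\Lambda)^{p-1}$ contribute. The bound is independent of $n$ and tends to $0$ as $\Lambda\to\infty$. The functions $(1+2v_n)^q$ are uniformly integrable by \eqref{eq:speed}, and hence so are the functions $\Delta_n^+$.

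Since $(\Delta_n-gv)^+\le\Delta_n^+$, Step 2 and Vitali's convergence theorem finish the proof.
\end{proof}

\subsection{$\cd(K,\infty)$-spaces}
We understand the $\cd(K,\infty)$ condition in Sturm's sense and with the conventions of \cite{Rajala}: the space is geodesic, and any two probability measures at finite $W_2$-distance are joined by a $W_2$-geodesic along which the relative entropy satisfies the $K$-convexity inequality. Rajala proved that such a space satisfies $(\BIP_2)$ with $C_2(D)=e^{K^-D^2/12}$, where $K^-:=\max\{-K,0\}$ \cite[Theorem 1.3]{Rajala}. Theorem \ref{thm:one} with $r=2$ therefore gives the following.

\begin{corollary}
Let $\Xdm$ be a $\cd(K,\infty)$ space, $K\in\R$, and let $p_1,p_2\in(1,\infty)$. If $f\in S^{p_1}_{loc}(\X)$ and $|Df|_{p_1}\in L^{p_2}_{loc}(\mm)$, then $f\in S^{p_2}_{loc}(\X)$ and $|Df|_{p_2}=|Df|_{p_1}$ $\mm$-a.e.
\end{corollary}
The argument does not decide whether these spaces satisfy $(\BIP_q)$ for $q\ne2$.

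\begin{thebibliography}{99}

\bibitem{AD} L.~Ambrosio and S.~Di Marino, \emph{Equivalent definitions of $BV$ space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{Cheeger} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DS} S.~Di Marino and G.~Speight, \emph{The $p$-weak gradient depends on $p$}, Proc. Amer. Math. Soc. 143 (2015), 5239--5252.

\bibitem{Gigli} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no.~1113.

\bibitem{GH} N.~Gigli and B.-X.~Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. 271 (2016), 1--11.

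\bibitem{GN} N.~Gigli and F.~Nobili, \emph{A first-order condition for the independence on $p$ of weak gradients}, J. Funct. Anal. 283 (2022), 109686. Numbering as in arXiv:2112.12849.

\bibitem{Lisini} S.~Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations 28 (2007), 85--120.

\bibitem{Mazya} V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem{NPS} F.~Nobili, E.~Pasqualetto and T.~Schultz, \emph{On master test plans for the space of BV functions}, arXiv:2109.04980.

\bibitem{NRV} F.~Nobili, F.~Renzi and F.~Vitillaro, \emph{Mosco-convergence of Cheeger energies on varying spaces satisfying curvature dimension conditions}, arXiv:2511.13320.

\bibitem{Rajala} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012), 896--924.

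\end{thebibliography}
\end{document}
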